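\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\A}{\mathcal{A}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\UHF}{\mathcal{Q}}
\newcommand*{\bK}{\mathbf{K}}
\newcommand*{\bC}{\mathbf{C}}
\newcommand*{\bD}{\mathbf{D}}
\newcommand*{\Dper}{\mathbf{D}_{\mathrm{per}}}
\newcommand*{\Ch}{\mathbf{Ch}}
\newcommand*{\Gal}{\mathsf{Gal}}
\newcommand*{\God}{\mathsf{God}}
\newcommand*{\Dir}{\mathsf{P}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\Zh}{\hat{\mathbb{Z}}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\EG}{\underline{E}G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
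\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Chern character for arbitrary actions]{Chern character for arbitrary actions of totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 19L47, 46L80, 55N91}

\begin{abstract}
We construct a multiplicative Chern character from the equivariant $KK$-theory of a totally disconnected group $G$ to the periodic bivariant cohomology of Baum and Schneider, for arbitrary actions on second countable locally compact spaces. If the first space is a proper $G$-finite $G$-$CW$-complex, the complexified character is an isomorphism for every second space, as conjectured by Baum and Schneider. We determine exactly which proper spaces have this property. When coefficients are taken inside $KK$-theory no finiteness is needed, and for two arbitrary spaces the periodic theory is identified with $RKK^G(\EG)$. As a consequence, the complexified left hand side of the Baum-Connes conjecture with any coefficient algebra is a hyperhomology group of $G$.
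\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable, locally compact and totally disconnected group. The left hand side of the Baum-Connes conjecture for $G$ \cite{BCH} is built from the groups $KK^G_*(C_0(X),B)$ for proper $G$-spaces $X$, and one would like to compute these groups up to torsion by homological algebra. Baum and Schneider \cite{BS} defined bivariant cohomology groups $H^*_G(X,Y)$ of locally compact $G$-spaces, using equivariant sheaves on the set of elliptic elements of $G$. They conjectured that, under finiteness conditions on $X$, there is a Chern character
\begin{equation}\label{eqconj}
KK^G_*(C_0(X),C_0(Y)) \rightarrow \bigoplus_{j \in \ZZ} H^{*+2j}_G(X,Y)
\end{equation}
whose complexification is an isomorphism. In this paper we construct a Chern character for all $X$ and $Y$, and we determine the proper spaces $X$ for which it has the conjectured property.

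Baum and Schneider proved their conjecture for profinite groups. For discrete groups the character was constructed by Raven \cite{Raven}, after earlier work of Baum and Connes \cite{BC} and L\"uck \cite{Lueck}; see \cite{DW} for an exposition. The result closest to ours is due to Voigt \cite{Voigt}. He treats all totally disconnected groups, assuming that $X$ and $Y$ are finite dimensional locally finite $G$-simplicial complexes and that $X$ is proper and $G$-finite. His proof uses equivariant cyclic homology and needs smooth functions on both spaces. In particular all stabilizers in $Y$ must be open. This excludes the action of a reductive $p$-adic group on its flag variety, and that of the automorphism group of a regular tree on the boundary.

Our main result, theorem \ref{main}, provides for any two second countable locally compact $G$-spaces a Chern character
$$
\ch^G_*: KK^G_*(C_0(X),C_0(Y)) \rightarrow \HH^*_G(X,Y)
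$$
which is compatible with the Kasparov product. Here $\HH^*_G$ is the theory of Baum and Schneider, made periodic on the level of complexes. The character has the following properties.
\begin{enumerate}
\item[a)] Let $X$ be proper. The complexification of $\ch^G_*$ is an isomorphism for all $Y$ if and only if a nonzero multiple of the identity of $C_0(X)$ factors in $KK^G$ through the thick subcategory generated by the algebras $C_0(G/H)$ with $H$ compact open. In this case the target is the direct sum in (\ref{eqconj}). The condition holds for all proper $G$-finite $G$-$CW$-complexes.
\item[b)] For every proper $X$ and every $Y$ the character gives an isomorphism
$$
KK^G_*(C_0(X),C_0(Y);\CC) \cong \HH^*_G(X,Y),
$$
where the left hand side is $KK$-theory with coefficients in $\CC$.
\item[c)] For all $X$ and $Y$ it gives an isomorphism
$$
RKK^G_*(\EG;C_0(X),C_0(Y);\CC) \cong \HH^*_G(X,Y).
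$$
\end{enumerate}
These isomorphisms have versions over $\QQ$, and they remain valid if $C_0(Y)$ is replaced by an arbitrary separable $G$-$C^*$-algebra. In particular we compute the complexified left hand side of the Baum-Connes conjecture for all coefficient algebras.

The proof does not use cyclic homology. We associate to every $G$-$C^*$-algebra a periodic complex of anti-Yetter-Drinfeld modules, and obtain the character from the universal property of $KK^G$. Several ingredients are taken from earlier work. The action of $\Zh$ and the use of Segal localization come from \cite{BS}, and the computation for finite groups is the usual argument with Mackey functors, compare \cite{Lueck}. Higher categories were used to pass from rational $K$-theory to chain complexes by Proietti and Yamashita \cite{PY}, who obtain a Chern character for ample groupoids with torsion-free stabilizers. The triangulated methods are those of Meyer and Nest \cite{MN}. The additional step which handles nondiscrete groups is a smoothing construction. It applies a strictly functorial model of rational $K$-theory to the fixed point algebras of all compact open subgroups and takes the direct limit.

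The paper is organized as follows. Section \ref{secayd} introduces the coefficient category and the theory of Baum and Schneider. In section \ref{secK} we represent rational $K$-theory by complexes, and section \ref{secsmooth} contains the smoothing construction. In section \ref{secloc} we define the complex attached to a $G$-$C^*$-algebra and prove two localization results. Section \ref{seckk} deals with proper spaces as objects of the Kasparov category. The main theorem is proved in section \ref{secchern}, and section \ref{sechom} gives the application to the Baum-Connes conjecture.

\section{Anti-Yetter-Drinfeld modules and bivariant cohomology}\label{secayd}

In this section we fix notation and recall the target of the Chern character. Apart from $\EG$ and \'etale spaces of sheaves, all spaces are second countable, locally compact and Hausdorff. All $C^*$-algebras are separable. Group actions are continuous, but stabilizers need not be open.

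The group $G$ has countably many compact open subgroups, and every compact subgroup lies in one of them. If $G$ acts properly on $X$ and the compact open subgroup $H$ contains the stabilizer of $x$, then $x$ has an invariant open neighbourhood of the form $G \times_H V$. Indeed, there is an open neighbourhood $V_0$ of $x$ with $sV_0 \cap V_0 = \emptyset$ for $s \notin H$, and we take $V = HV_0$. We call such neighbourhoods slices.

Let $Z \subset G$ be the set of elliptic elements, that is, the union of all compact open subgroups. For $t \in Z$ the power $t^n$ is defined for all $n$ in the profinite completion $\Zh$ of $\ZZ$, and it is continuous in $(n,t)$.

We fix a subfield $F \subset \CC$. Let $\mu \subset \CC$ be the group of roots of unity, let $k = F(\mu)$, and let $\Gal$ be the Galois group of $k$ over $F$. We view $\Gal$ as a closed subgroup of $\Zh^\times$ by $u(\zeta) = \zeta^u$. The main case is $F = \CC$, where $k = \CC$ and $\Gal$ is trivial. The group $G \times \Gal$ acts on $Z$ by $(s,u) \cdot t = st^us^{-1}$. Together with the Galois action on $k$ this gives an action on the algebra $\D(Z,k)$ of locally constant $k$-valued functions with compact support. We write $\chi_U$ for the characteristic function of a set $U$.

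\begin{definition}
The category $\A$ consists of the nondegenerate $\D(Z,k)$-modules $M$ with a smooth action of $G \times \Gal$ such that $g \cdot (fm) = (g \cdot f)(g \cdot m)$ for all $g \in G \times \Gal$, $f \in \D(Z,k)$ and $m \in M$.
\end{definition}

This is an $F$-linear abelian category. For $F = \CC$ it is the category of anti-Yetter-Drinfeld modules supported on $Z$, or equivalently of $G$-equivariant sheaves on $Z$, see \cite{BS}, \cite{Voigtbs}.

A periodic complex is a $\ZZ/2$-graded cochain complex. Let $\bD$ and $\Dper$ be the derived categories of complexes and of periodic complexes in $\A$. Both are triangulated, with direct sums formed termwise. For a complex $M$ let $\Per M$ be the periodic complex given by the sum of the even terms and the sum of the odd terms. The functor $\Per$ is left adjoint to the functor which regards a periodic complex as a $\ZZ$-graded one. Both functors preserve quasi-isomorphisms, so the adjunction passes to $\bD$ and $\Dper$. A sequence of complexes $M' \rightarrow M \rightarrow M''$ with composition zero is called a cofibre sequence if the cone of the first map is mapped quasi-isomorphically to $M''$.

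For a $G$-space $X$ put
$$
\hat{X} = \{(t,x) \in Z \times X \mid tx = x\}.
$$
The group $G \times \Gal$ acts on $\hat{X}$ by $(s,u)\cdot(t,x) = (st^us^{-1},sx)$. An equivariant sheaf on $\hat{X}$ is a sheaf of $k$-vector spaces with a continuous semilinear action of this group on its \'etale space. These sheaves form a Grothendieck category, compare \cite{Schneider}, and compactly supported sections define a left exact functor $\Gamma_c$ to $\A$. We set $M_X = R\Gamma_c(\hat{X},k) \in \bD$.

\begin{definition}
For $G$-spaces $X$ and $Y$ let
\begin{align*}
H^n_G(X,Y;F) &= \Hom_{\bD}(M_X,M_Y[n]), \\
\HH^n_G(X,Y;F) &= \Hom_{\Dper}(\Per M_X,\Per M_Y[n]) = \Hom_{\bD}\Bigl(M_X,\bigoplus_{j \in \ZZ} M_Y[n+2j]\Bigr).
\end{align*}
\end{definition}

We omit $F$ from this notation if $F = \CC$. The groups $H^*_G(X,Y)$ are those of Baum and Schneider \cite{BS}. If $M_X$ is a compact object of $\bD$, then $\HH^n_G$ is the direct sum of the groups $H^{n+2j}_G$.

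For a compact open subgroup $H$ let $P_H = \D(\widehat{G/H},k)$, and let $e_H \in P_H$ be the characteristic function of $H \times \{eH\}$.

\begin{lemma}\label{proj}
The object $P_H$ is projective. For $M \in \Dper$, evaluation at $e_H$ gives an isomorphism
$$
\Hom_{\Dper}(\Per P_H,M) \cong (\chi_H H^0(M))^{H \times \Gal}.
$$
\end{lemma}

\begin{proof}
Since $\widehat{G/H} = G \times_H H$, the module $P_H$ is compactly induced from $\D(H,k)$. Hence $\Hom_\A(P_H,N) = (\chi_H N)^{H \times \Gal}$ for $N \in \A$. This is exact in $N$, because $H \times \Gal$ is compact and acts smoothly. The second assertion follows by adjunction.
\end{proof}

\section{Rational $K$-theory as a complex}\label{secK}

No group action occurs in this section. We need a model for rational $K$-theory which is an ordinary functor with values in complexes, and a comparison with cochains on the same level.

\begin{prop}\label{strict}
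There is a functor $\bK$ from $C^*$-algebras to periodic complexes of $\QQ$-vector spaces, with a natural isomorphism $H^*(\bK(A)) \cong K_*(A) \otimes \QQ$, such that $\bK(0) = 0$ and every extension is sent to a cofibre sequence.
\end{prop}

\begin{proof}
Topological $K$-theory is given by a functor from $C^*$-algebras to the $\infty$-category of $KU$-modules which sends semisplit extensions to fibre sequences \cite[Section 3]{LN}. By excision in $K$-theory it does so for all extensions. The free associative $H\QQ$-algebra on a class of degree two is $\QQ[\beta]$, so the Bott element gives an equivalence $\QQ[\beta^{\pm 1}] \simeq KU \otimes \QQ$ of associative algebras. Modules over this algebra are modelled by differential graded $\QQ[\beta^{\pm 1}]$-modules \cite{Shipley}, that is, by periodic complexes with the projective model structure.

Every functor from a small category to the $\infty$-category underlying a combinatorial model category is equivalent to one induced by an ordinary functor \cite[Proposition 1.3.4.25]{Lurie}. Applied to a skeleton of the category of separable $C^*$-algebras, this yields a functor $\bK'$. We let $\bK(A)$ be the kernel of the split surjection from $\bK'(A)$ to the acyclic complex $\bK'(0)$.
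\end{proof}

Let $\God^\bullet$ be the cosimplicial Godement resolution, viewed as a cochain complex, and put $\bC(W) = \Gamma_c(W,\God^\bullet \QQ_W)$. This complex computes $H^*_c(W,\QQ)$ and is a contravariant functor for proper maps. We use the standard properties of sheaf cohomology, in particular its continuity, as in \cite{Bredon}.

The next result is of the same kind as the uniqueness theorem of Clausen discussed in \cite{AMN}. We give a direct proof.

\begin{prop}\label{zigzag}
On the category of spaces and proper maps, the functors $W \mapsto \bK(C_0(W))$ and $W \mapsto \Per \bC(W)$ are connected by a finite zigzag of natural quasi-isomorphisms.
\end{prop}

\begin{proof}
We first consider compact spaces and write $E(W) = \bK(C(W))$. Let $\mathcal{E}_W$ be the periodic complex of sheaves associated with the presheaf $O \mapsto E(\overline{O})$. A map $f: W' \rightarrow W$ induces $f^{-1}\mathcal{E}_W \rightarrow \mathcal{E}_{W'}$, compatibly with composition. Fix a cocycle in $E(\mathrm{pt})$ representing the unit. It determines natural maps $\QQ_W \rightarrow \mathcal{E}_W$. These are quasi-isomorphisms on stalks by the continuity of $K$-theory.

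For a periodic complex of sheaves $\mathcal{M}$ let $\mathbb{H}(W,\mathcal{M})$ be the total complex of $\Gamma(W,\God^\bullet \mathcal{M})$, formed with products. Each functor $\Gamma(W,\God^n(-))$ is exact and the filtration by $n$ is complete. Hence $\mathbb{H}(W,-)$ preserves quasi-isomorphisms. We obtain natural maps
$$
E(W) \xrightarrow{\;a\;} \mathbb{H}(W,\mathcal{E}_W) \xleftarrow{\;b\;} \Per \bC(W),
$$
where $b$ factors through $\mathbb{H}(W,\QQ_W)$. On cohomology $b$ is the map from the sum of the groups $H^n(W,\QQ)$ to their product. So $b$ is a quasi-isomorphism if $W$ embeds in some $\mathbb{R}^d$.

We claim that the same holds for $a$. On such spaces, the source and the target of $a$ turn a covering by two closed sets into a homotopy cartesian square. Their cohomology is homotopy invariant and continuous for decreasing intersections. For the source this follows from proposition \ref{strict}, and for the target from the map $b$. Since $a$ is a quasi-isomorphism for a point and for the empty set, it is one for finite polyhedra, by induction on the number of simplices. Every compact subset of $\mathbb{R}^d$ is a decreasing intersection of finite polyhedra, so the claim follows.

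For a contravariant functor $\Phi$ from compact spaces to periodic complexes put
$$
\Phi^f(W) = \varinjlim \Phi(\operatorname{Spec} A),
$$
where $A$ runs over the directed set of finitely generated unital $C^*$-subalgebras of $C(W)$. This is again a functor, because images of finitely generated algebras are finitely generated. Each $\operatorname{Spec} A$ embeds in a Euclidean space, so $a^f$ and $b^f$ are quasi-isomorphisms for all $W$. The natural maps $E^f \rightarrow E$ and $(\Per \bC)^f \rightarrow \Per \bC$ are quasi-isomorphisms by continuity. This gives the zigzag for compact spaces.

For general $W$ let $W^+$ be the one-point compactification. We replace each functor $\Phi$ in the zigzag by the kernel of the split surjection $\Phi(W^+) \rightarrow \Phi(\{\infty\})$. The complexes $\bK(C_0(W))$ and $\Per \bC(W)$ map naturally and quasi-isomorphically to the kernels at the two ends.
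\end{proof}

The induced transformation on cohomology preserves the unit and the boundary maps. It is therefore the classical Chern character, up to sign conventions.

\section{Smoothing}\label{secsmooth}

A group acting on $A$ acts on $\bK(A)$ by functoriality, but there is no reason for this action to be smooth. In this section we replace $\bK(A)$ by a complex of smooth representations with the same cohomology.

Let $S$ be a second countable locally compact totally disconnected group acting on $Z$. Let $A$ be an $S$-$C_0(Z)$-algebra, that is, an $S$-$C^*$-algebra with a nondegenerate equivariant homomorphism from $C_0(Z)$ to the centre of its multiplier algebra. For a compact open set $U \subset Z$ write $A_U = \chi_U A$.

Consider the pairs $(L,\mathcal{U})$, where $L \subset S$ is a compact open subgroup and $\mathcal{U}$ is a finite family of disjoint nonempty $L$-invariant compact open subsets of $Z$. We write $(L,\mathcal{U}) \leq (L',\mathcal{U}')$ if $L' \subset L$ and each member of $\mathcal{U}$ is a union of members of $\mathcal{U}'$. Compact open sets have open stabilizers, so these pairs form a directed set. Put
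\begin{equation}\label{eqsmooth}
\bK^\infty(A) = \varinjlim_{(L,\mathcal{U})} \bigoplus_{U \in \mathcal{U}} \bK(A_U^L),
\end{equation}
where $A_U^L$ is the fixed point algebra. If $U' \subset U$, the component of the transition map from $U \in \mathcal{U}$ to $U' \in \mathcal{U}'$ is induced by the $*$-homomorphism $A_U^L \rightarrow A_{U'}^{L'}$, $a \mapsto \chi_{U'}a$. All other components are zero.

An element $s \in S$ acts on $\bK^\infty(A)$ through the isomorphisms $A_U^L \rightarrow A_{sU}^{sLs^{-1}}$. A function $f \in \D(Z,\QQ)$ is constant on all members of $\mathcal{U}$ for a cofinal set of pairs. On these terms we let it act on the summand for $U$ by the scalar $f|_U$. By cofinality the construction does not change if $S$ is replaced by an open subgroup.

\begin{lemma}\label{smooth}
The terms of $\bK^\infty(A)$ are smooth representations of $S$ and nondegenerate $\D(Z,\QQ)$-modules, and the two structures are compatible. There is a natural isomorphism
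$$
H^*(\bK^\infty(A)) \cong K_*(A) \otimes \QQ
$$
preserving both structures. The functor $\bK^\infty$ sends extensions to cofibre sequences.
\end{lemma}

\begin{proof}
An element of $L$ acts as the identity on $A_U^L$, hence on $\bK(A_U^L)$. This shows smoothness. Nondegeneracy and compatibility are clear from the construction.

The cohomology of the term $(L,\mathcal{U})$ is $K_*(A_V^L) \otimes \QQ$, where $V$ is the union of $\mathcal{U}$, and the transition maps are induced by the inclusions. The union of the algebras $A^L_V$ is dense in $A$, so the isomorphism follows from the continuity of $K$-theory. Finally, the functors $A \mapsto A^L_U$ are exact by averaging over $L$, and direct limits preserve cofibre sequences.
\end{proof}

Suppose that $A = C_0(W)$ for an equivariant map $p: W \rightarrow Z$. Then $A_U^L = C_0(p^{-1}(U)/L)$, and all the homomorphisms used above are induced by proper maps. So formula (\ref{eqsmooth}) defines a complex $\Phi^\infty(W)$ for every contravariant functor $\Phi$ from spaces and proper maps to complexes of $\QQ$-vector spaces. Natural quasi-isomorphisms of such functors induce $S$-equivariant $\D(Z,\QQ)$-linear quasi-isomorphisms. We apply this with $S = G \times \Gal$.

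\begin{lemma}\label{cochains}
Injective equivariant sheaves on $\hat{X}$ are $c$-soft. There is an isomorphism $\bC^\infty(\hat{X}) \otimes_\QQ k \cong M_X$ in $\bD$, natural for proper equivariant maps.
\end{lemma}

\begin{proof}
Write $W = \hat{X}$, let $q_L: W \rightarrow W/L$ be the quotient maps, and put
$$
\mathcal{R}^\bullet = \varinjlim_L q_L^{-1} \God^\bullet \QQ_{W/L}.
$$
This is a resolution of $\QQ_W$ on which $S$ acts. The action on the \'etale spaces is continuous, because every germ is represented by a section which is invariant under an open subgroup.

The sheaf of rings $\mathcal{R}^0$ consists of the $\QQ$-valued functions which are locally invariant under an open subgroup. For a compact set contained in an open set $O$, it has a section equal to $1$ near the compact set and supported in $O$. Hence all $\mathcal{R}^0$-modules are $c$-soft. An injective equivariant sheaf $\mathcal{I}$ embeds in $\mathcal{I} \otimes_\QQ \mathcal{R}^0$ and so is a direct summand of it. This proves the first assertion.

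Let $\mathcal{I}^\bullet$ be an injective equivariant resolution of $k_W$. There is a map of resolutions $\mathcal{R}^\bullet \otimes k \rightarrow \mathcal{I}^\bullet$, unique up to homotopy. Pulling back cochains and extending them by zero gives maps
$$
\bC^\infty(W) \otimes k \rightarrow \Gamma_c(W,\mathcal{R}^\bullet \otimes k) \rightarrow \Gamma_c(W,\mathcal{I}^\bullet)
$$
of complexes in $\A$, natural up to homotopy. On cohomology the composition is the canonical map $\varinjlim H^*_c(p^{-1}(U)/L,k) \rightarrow H^*_c(W,k)$. It is bijective by continuity, since $W$ is the union of the open and closed sets $p^{-1}(U)$, and $p^{-1}(U)$ is the inverse limit of the spaces $p^{-1}(U)/L$ along proper maps.
\end{proof}

\section{The character complex and localization}\label{secloc}

In this section we attach an object of $\Dper$ to every $G$-$C^*$-algebra $B$, and compute it in two ways.

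Let $\Zh$ act on $C_0(Z,B)$ by $(n \cdot f)(t) = t^n \cdot f(t)$, and put
$$
\Lambda(B) = C_0(Z,B) \rtimes \Zh.
$$
For $f \in C_c(\Zh \times Z,B)$ and $s \in G$, $\zeta \in \mu$, $u \in \Gal$ define
\begin{gather*}
(s \cdot f)(n,t) = s \cdot f(n,s^{-1}ts), \qquad (\zeta \cdot f)(n,t) = \zeta^n f(n,t), \\
(u \cdot f)(n,t) = f(un,t^{u^{-1}}).
\end{gather*}
These formulas define automorphisms of $\Lambda(B)$, and $u\zeta u^{-1} = \zeta^u$. They make $\Lambda(B)$ an $S$-$C_0(Z)$-algebra for the group $S = G \times (\mu \rtimes \Gal)$, where $\mu$ is discrete and acts trivially on $Z$. We normalize the Green-Julg isomorphism $K_*(\Lambda(B)) \cong K_*^{\Zh}(C_0(Z,B))$ so that $\zeta$ acts as multiplication by the character $n \mapsto \zeta^n$. Thus $\ZZ[\mu]$ acts as the representation ring $R(\Zh)$.

\begin{definition}
The character complex of $B$ is the periodic complex
$$
\Ch(B) = \bK^\infty(\Lambda(B)) \otimes_{\QQ[\mu]} k
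$$
in $\A$. Here $\QQ[\mu] \rightarrow k$ is induced by the inclusion $\mu \subset k$, and $\Gal$ acts diagonally.
\end{definition}

The ring $\QQ[\mu]$ is a directed union of semisimple rings, so all its modules are flat. By lemma \ref{smooth} the functor $\Ch$ sends extensions to cofibre sequences, and
\begin{equation}\label{eqhom}
H^*(\Ch(B)) \cong K_*^{\Zh}(C_0(Z,B)) \otimes_{\ZZ[\mu]} k.
\end{equation}

We use the universal property of $KK^G$ \cite{Thomsen}, \cite{Meyer}: a homotopy invariant, equivariantly stable and split exact functor from $G$-$C^*$-algebras to an additive category extends uniquely to the Kasparov category $KK^G$. Applying this to a category of arrows shows that a natural transformation between two such functors is also natural on $KK^G$.

The category $KK^G$ is triangulated and has countable direct sums \cite{MN}. Its exact triangles are those isomorphic to mapping cone triangles. A morphism is a weak equivalence if it becomes invertible in $KK^H$ for all compact subgroups $H$, and it suffices to check this for compact open subgroups. We write $\Sigma$ for the suspension and $\UHF$ for the universal UHF-algebra with the trivial action.

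\begin{prop}\label{functor}
The functor $\Ch$ extends to an additive functor $KK^G \rightarrow \Dper$ which preserves countable direct sums, and $\Ch(\Sigma B) \cong \Ch(B)[-1]$ naturally. For $M \in \Dper$ the functor $A \mapsto \Hom(\Ch(A),M)$ is cohomological. Moreover $\Ch$ inverts weak equivalences and the inclusions $B \rightarrow B \otimes \UHF$.
\end{prop}

\begin{proof}
Homotopy invariance, stability, split exactness and the compatibility with direct sums all say that certain maps are quasi-isomorphisms. They follow from (\ref{eqhom}), as does the assertion on $\UHF$. The isomorphism for $\Sigma B$ comes from the cone extension. For a homomorphism $f: A \rightarrow B$, the sequence $\operatorname{cone}(f) \rightarrow A \rightarrow B$ is homotopy equivalent to the extension $\operatorname{cone}(f) \rightarrow \operatorname{cyl}(f) \rightarrow B$. This extension is sent to a cofibre sequence, so $\Hom(\Ch(-),M)$ is cohomological.

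Finally, for $H$ compact open we have
$$
\chi_H H^*(\Ch(B)) = K_*^{\Zh}(C(H,B)) \otimes_{\ZZ[\mu]} k.
$$
By the universal property for $H$, this functor factors through the restriction $KK^G \rightarrow KK^H$. It therefore inverts weak equivalences. Since the subgroups $H$ cover $Z$, so does $H^*(\Ch(-))$.
\end{proof}

The first computation is an application of Segal localization \cite{Segal}.

\begin{prop}\label{commutative}
For every $G$-space $Y$ there is an isomorphism $\Ch(C_0(Y)) \cong \Per M_Y$ in $\Dper$, natural for proper equivariant maps.
\end{prop}

\begin{proof}
The fixed point set of $\Zh$ in $Z \times Y$ is $\hat{Y}$. The stabilizer of any other point is contained in $p\Zh$ for some prime $p$. So this point has a slice, which maps equivariantly to $\Zh/p\Zh$. On every invariant locally closed subset of this slice, the line bundle given by a primitive $p$-th root of unity $\zeta$ is trivial. Hence $\zeta - 1$ annihilates the equivariant $K$-theory of the subset. But $\zeta - 1$ is invertible in $k$. By exactness and continuity we conclude that
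$$
K^*_{\Zh}((Z \times Y) \setminus \hat{Y}) \otimes_{\ZZ[\mu]} k = 0.
$$

Since $\Zh$ acts trivially on $\hat{Y}$, we have $K^*_{\Zh}(\hat{Y}) = K^*(\hat{Y}) \otimes \ZZ[\mu]$. The inclusion of $C_0(\hat{Y})$ into $C_0(\hat{Y}) \rtimes \Zh$ as the functions constant on $\Zh$ is a $G \times \Gal$-equivariant $C_0(Z)$-linear $*$-homomorphism. By lemma \ref{smooth}, restriction to $\hat{Y}$ and this inclusion give quasi-isomorphisms
$$
\Ch(C_0(Y)) \rightarrow \bK^\infty(C_0(\hat{Y}) \rtimes \Zh) \otimes_{\QQ[\mu]} k \leftarrow \bK^\infty(C_0(\hat{Y})) \otimes_\QQ k.
$$
Proposition \ref{zigzag} connects the last complex with $\Per \bC^\infty(\hat{Y}) \otimes_\QQ k$ by quasi-isomorphisms of periodic complexes in $\A$. Now apply lemma \ref{cochains}.
\end{proof}

The second computation is valid for all algebras.

\begin{prop}\label{theta}
For every compact open subgroup $H$ there is an isomorphism
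$$
\theta: K_0^H(B) \otimes F \rightarrow (\chi_H H^0(\Ch(B)))^{H \times \Gal},
$$
natural for $B \in KK^G$.
\end{prop}

\begin{proof}
Both sides are split exact functors of the underlying $H$-algebra, so we may assume that $B$ is unital. Let $E$ be an $H$-equivariant finitely generated projective $B$-module. Then $C(H,E)$ is a $\Zh$-equivariant finitely generated projective $C(H,B)$-module with the action $(n \cdot e)(t) = t^n \cdot e(t)$. We let $\theta[E]$ be its class. The maps sending $e$ to $t \mapsto s \cdot e(s^{-1}ts)$ and to $t \mapsto e(t^{u^{-1}})$ identify this module with its twists by $s \in H$ and $u \in \Gal$. So $\theta[E]$ is invariant. The map $\theta$ is natural for $*$-homomorphisms, hence on $KK^G$. It suffices to show that its $k$-linear extension
\begin{equation}\label{eqtheta}
K_0^H(B) \otimes k \rightarrow \bigl(K_0^{\Zh}(C(H,B)) \otimes_{\ZZ[\mu]} k\bigr)^H
\end{equation}
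is bijective, for we may then take invariants under $\Gal$.

Let $N$ run over the open normal subgroups of $H$. Every finite dimensional representation of $H$ factors through some $H/N$, so $K_0^H(B) = \varinjlim K_0^{H/N}(B^N)$. Moreover $C(H,B)$ is the inductive limit of the $\Zh$-algebras $C(H/N,B^N)$. Thus (\ref{eqtheta}) is the direct limit of the corresponding maps for the groups $H/N$, and we may assume that $H$ is finite.

For $L \subset H$ put $V(L) = K_0^L(B) \otimes k$. This is a Mackey functor, and a module over the Green functor $R(L) \otimes k$ of class functions \cite{DA}. Fix $t \in H$. Let $C$ be the cyclic group generated by $t$, let $Z_t$ be its centralizer, and let $\delta_t \in R(C) \otimes k$ be the characteristic function of $t$. Let $\Zh$ act on $B$ through $n \mapsto t^n$. Decomposing modules under the kernel of $\Zh \rightarrow C$ gives $K_0^{\Zh}(B) = K_0^C(B) \otimes_{R(C)} R(\Zh)$. After tensoring with $k$ over $\ZZ[\mu]$ this becomes $\delta_t V(C)$. Therefore (\ref{eqtheta}) is the direct sum, over the conjugacy classes of $H$, of the maps
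$$
r_t: \epsilon_t V(H) \rightarrow (\delta_t V(C))^{Z_t}, \qquad r_t(x) = \delta_t \res^H_C(x),
$$
where $\epsilon_t$ is the characteristic function of the class of $t$.

By Frobenius reciprocity, $\ind_C^H$ maps $\delta_t V(C)$ into $\epsilon_t V(H)$, and
$$
\ind_C^H r_t(x) = \ind_C^H(\delta_t)\, x = [Z_t:C]\, x.
$$
For $y \in (\delta_t V(C))^{Z_t}$ we expand $r_t(\ind_C^H y)$ by the double coset formula. Terms induced from proper subgroups of $C$ vanish, since $\delta_t$ restricts to zero on them. If $g$ normalizes $C$, its term is $\delta_t \delta_{gtg^{-1}} (g \cdot y)$, which vanishes unless $g \in Z_t$. Hence $r_t(\ind_C^H y) = [Z_t:C]\, y$, and $r_t$ is bijective.
\end{proof}

\section{Proper spaces in the Kasparov category}\label{seckk}

In this section we show how commutative algebras are built from homogeneous spaces. We use the following facts from \cite{MN}. An extension with an equivariant completely positive contractive section gives an exact triangle. An inductive sequence $(A_n)$ with limit $A$ is called admissible if its telescope extension has such a section. In that case $A$ lies in an exact triangle whose other two terms are $\bigoplus A_n$. A sequence is admissible if there are equivariant completely positive contractions $A \rightarrow A_n$ whose compositions with $A_n \rightarrow A$ converge pointwise to the identity. If the group is compact and $A$ is nuclear, every sequence is admissible, by the Choi-Effros theorem and averaging.

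For $H$ compact open, induction is left adjoint to restriction. In particular
\begin{equation}\label{eqadj}
KK^G_*(C_0(G/H),B) \cong K_*^H(B).
\end{equation}
In degree zero this sends $x$ to $x_*(\iota)$, where $\iota \in K^H_0(C_0(G/H))$ is the class of the characteristic function of the point $eH$.

\begin{definition}
Let $\B^G \subset KK^G$ be the smallest triangulated subcategory which is closed under countable direct sums and contains $C_0(G/H)$ for all compact open $H$. An object is finite if it lies in the thick subcategory generated by these algebras. It is rationally finite if a nonzero integer multiple of its identity factors through a finite object.
\end{definition}

As in \cite{Voigt}, the cells of a proper $G$-$CW$-complex have the form $G/H \times D^n$ with $H$ compact open. If $X$ is such a complex and is $G$-finite, then $C_0(X)$ is finite. Indeed, attaching a cell gives an extension with ideal $\Sigma^n C_0(G/H)$, and radial extension of functions is an equivariant positive section.

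\begin{lemma}\label{generation}
Let $\mathcal{T} \subset KK^G$ be a thick subcategory which contains the finite objects and is closed under countable direct sums of commutative algebras. Then $C_0(X) \in \mathcal{T}$ for every proper $G$-space $X$. In particular $C_0(X) \in \B^G$.
\end{lemma}

\begin{proof}
The subcategory $\mathcal{T}$ is closed under admissible limits of commutative algebras. Assume first that $G$ and $X$ are compact. Choose a countable invariant set $J$ of continuous functions $X \rightarrow [0,1]$ which have open stabilizers and separate points. Then $X$ embeds equivariantly in $[0,1]^J$. Write $J$ as an increasing union of finite invariant sets $J_n$. Let $Q_n \subset [0,1]^{J_n}$ be the union of the closed cubes in the grid of mesh $2^{-n}$ which meet the projection of $X$. Then $Q_{n+1}$ projects into $Q_n$, and $X = \varprojlim Q_n$. After barycentric subdivision $Q_n$ is a finite $G$-$CW$-complex. Hence $C(X) \in \mathcal{T}$. Passing to the one-point compactification proves the lemma for compact $G$ and arbitrary $X$.

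Now let $G$ be arbitrary and let $H$ be compact open. The preimage of $\mathcal{T}$ under induction from $H$ satisfies the hypotheses for $H$. So $C_0(G \times_H V) \in \mathcal{T}$ for every $H$-space $V$. Cover $X$ by slices $O_n = G \times_{H_n} V_n$, and put $X_n = O_1 \cup \dots \cup O_n$. In the extension
$$
0 \rightarrow C_0(X_{n-1}) \rightarrow C_0(X_n) \rightarrow C_0(O_n \setminus X_{n-1}) \rightarrow 0
$$
the quotient is induced from $H_n$. It has an equivariant positive contractive lift to $C_0(O_n)$, obtained by averaging over $H_n$ and inducing. Thus $C_0(X_n) \in \mathcal{T}$ for all $n$. Finally, the sequence $(C_0(X_n))$ is admissible: multiply by the elements of an approximate unit of $C_0(X/G)$ whose $n$-th term is supported in $X_n/G$.
\end{proof}

Let $\Dir \rightarrow \CC$ be the Dirac morphism of Meyer and Nest \cite{MN}. For every $A$, the morphism $\Dir \otimes A \rightarrow A$ is a weak equivalence whose source lies in the localizing subcategory generated by the compactly induced algebras. These two properties characterize it up to isomorphism. Moreover
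\begin{equation}\label{eqrkk}
RKK^G_*(\EG;A,B) \cong KK^G_*(\Dir \otimes A,B),
\end{equation}
and the canonical map from $KK^G_*(A,B)$ to this group is composition with the Dirac morphism.

\begin{lemma}\label{dirac}
For every $G$-space $X$ we have $\Dir \otimes C_0(X) \in \B^G$.
\end{lemma}

\begin{proof}
There is a morphism $\tilde{A} \rightarrow C_0(X)$ with $\tilde{A} \in \B^G$ which induces isomorphisms on all groups $K^H_*$. It is obtained by the usual cellular approximation. One maps a sum of suspensions of the algebras $C_0(G/H)$ onto all these groups, repeatedly attaches such sums to kill the kernels, and takes the homotopy colimit. Countable sums suffice, since there are countably many $H$ and the groups $K_*^H$ are countable.

Let $N$ be the cone of this morphism and let $H$ be compact open. By lemma \ref{generation} for $H$, the restrictions of $C_0(X)$ and of all $C_0(G/L)$ lie in $\B^H$. Hence so does the restriction of $N$. Since $K^L_*(N) = 0$ for all open $L \subset H$, it follows from (\ref{eqadj}) that $N$ vanishes in $KK^H$. So $\tilde{A} \rightarrow C_0(X)$ is a weak equivalence, and $\tilde{A} \cong \Dir \otimes C_0(X)$.
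\end{proof}

Call $A \in KK^G$ small if $KK^G_*(A,-) \otimes \QQ$ commutes with countable direct sums of commutative algebras. The small objects form a thick subcategory, which contains the finite objects by (\ref{eqadj}).

\begin{lemma}\label{small}
If $X$ is proper and $C_0(X)$ is small, then $C_0(X)$ is rationally finite.
\end{lemma}

\begin{proof}
Let $\mathcal{T}$ consist of those $B$ for which every morphism from a small object to $B$ has a nonzero multiple that factors through a finite object. This class contains the finite objects and is closed under suspensions and retracts. By the definition of smallness it is closed under countable direct sums of commutative algebras.

Let $B_1 \rightarrow B_2 \rightarrow B_3$ be part of an exact triangle with $B_1,B_3 \in \mathcal{T}$, and let $f: A \rightarrow B_2$ be a morphism with $A$ small. After replacing $f$ by a multiple, the composition $A \rightarrow B_3$ factors through a finite object $C_3$. Form an exact triangle $A' \rightarrow A \rightarrow C_3$. Then $A'$ is small, and $A' \rightarrow A \rightarrow B_2$ lifts to $B_1$. After passing to a further multiple, the lift factors through a finite object $C_1$. The morphisms $f$ and $C_1 \rightarrow B_1 \rightarrow B_2$ now agree on $A'$. So $f$ factors through the homotopy pushout $C_2$ of $C_1 \leftarrow A' \rightarrow A$. There is an exact triangle $C_1 \rightarrow C_2 \rightarrow C_3$, so $C_2$ is finite and $B_2 \in \mathcal{T}$.

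By lemma \ref{generation} we have $C_0(X) \in \mathcal{T}$. Apply this to the identity of $C_0(X)$.
\end{proof}

\section{The equivariant Chern character}\label{secchern}

We can now define the character and prove the main theorem. We regard $KK^G_*$ as graded by $\ZZ$, with $KK_n^G(A,B) = KK^G(\Sigma^n A,B)$. For $G$-$C^*$-algebras $A$ and $B$ put
$$
\HH^n_G(A,B;F) = \Hom_{\Dper}(\Ch(A),\Ch(B)[n]).
$$
By proposition \ref{functor} the functor $\Ch$ induces a transformation
$$
\ch^G_*: KK^G_*(A,B) \rightarrow \HH^*_G(A,B;F)
$$
which takes Kasparov products to compositions.

To define $KK$-theory with coefficients, choose a basis $I$ of $F$ over $\QQ$ and put
$$
KK^G_*(A,B;F) = \varinjlim_{J} KK^G_*(A,B \otimes \UHF \otimes c_0(J)),
$$
where $J$ runs over the countable subsets of $I$. For $F = \QQ$ this is $KK^G_*(A,B \otimes \UHF)$. We define $RKK^G_*(\EG;A,B;F)$ in the same way. Multiplication by a nonzero integer is invertible in $KK(\UHF,\UHF)$, so there is a natural map
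\begin{equation}\label{eqcoeff}
KK^G_*(A,B) \otimes F = \bigoplus_I KK^G_*(A,B) \otimes \QQ \rightarrow KK^G_*(A,B;F).
\end{equation}
By proposition \ref{functor} we have $\Ch(B \otimes \UHF \otimes c_0(J)) \cong \bigoplus_J \Ch(B)$. We map this sum to $\Ch(B)$ by multiplying the summand for $\lambda \in J$ by $\lambda$. In this way $\ch^G_*$ induces a natural map
\begin{equation}\label{eqchF}
KK^G_*(A,B;F) \rightarrow \HH^*_G(A,B;F).
\end{equation}
Its composition with (\ref{eqcoeff}) is the $F$-linear extension of $\ch^G_*$.

\begin{theorem}\label{algebras}
Let $B$ be any $G$-$C^*$-algebra. If $A \in \B^G$, then the map \textup{(\ref{eqchF})} is an isomorphism. If $A$ is rationally finite, then
$$
\ch^G_*: KK^G_*(A,B) \otimes F \rightarrow \HH^*_G(A,B;F)
$$
is an isomorphism and $\Ch(A)$ is a compact object of $\Dper$.
\end{theorem}

\begin{proof}
Consider first $A = C_0(G/H)$. The space $\widehat{G/H}$ is totally disconnected. So the proof of proposition \ref{commutative} identifies the cohomology of $\Ch(A)$ with $K^*(\widehat{G/H}) \otimes k = P_H$, concentrated in even degree. Under this identification $\theta(\iota) = e_H$. Hence the morphism $\Per P_H \rightarrow \Ch(A)$ which corresponds to $\theta(\iota)$ in lemma \ref{proj} is an isomorphism. Using that lemma again, we obtain an isomorphism
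$$
\HH^0_G(A,B;F) \cong (\chi_H H^0(\Ch(B)))^{H \times \Gal}, \qquad \phi \mapsto \phi_*(\theta(\iota)).
$$
For $x \in KK_0^G(A,B)$ the naturality of $\theta$ gives
$$
\Ch(x)_*(\theta(\iota)) = \theta(x_*(\iota)).
$$
In view of (\ref{eqadj}), the $F$-linear extension of $\ch^G_0$ is thus identified with $\theta$, which is bijective by proposition \ref{theta}. Suspending $B$ gives the same in all degrees. The map (\ref{eqcoeff}) is bijective for this $A$ by the continuity of $K^H_*$. Moreover $\Ch(A)$ is compact by lemma \ref{proj}. This proves all assertions for $A = C_0(G/H)$.

Both sides of (\ref{eqchF}) are cohomological functors of $A$, and both turn countable direct sums into products. For the right hand side this is proposition \ref{functor}. For the left hand side, note that the direct limit over $J$ commutes with countable products, since every countable family of sets $J$ has an upper bound. The first assertion follows by the five lemma.

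The five lemma also gives the second assertion for finite $A$, including compactness. If $n$ times the identity of $A$ factors through a finite object $C$, then $n$ acts invertibly on all groups involved. So each map in question for $A$ is a retract of the corresponding map for $C$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a second countable locally compact totally disconnected group, and let $F \subset \CC$ be a subfield. For all second countable locally compact $G$-spaces $X$ and $Y$ there is a Chern character
$$
\ch^G_*: KK^G_*(C_0(X),C_0(Y)) \rightarrow \HH^*_G(X,Y;F).
$$
It takes Kasparov products to compositions, and the classes of proper equivariant maps to the induced morphisms in sheaf cohomology. Moreover the following holds.
\begin{enumerate}
\item[a)] If $C_0(X)$ is rationally finite, for instance if $X$ is a proper $G$-finite $G$-$CW$-complex, then for every $Y$ the character induces an isomorphism
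$$
KK^G_*(C_0(X),C_0(Y)) \otimes F \cong \HH^*_G(X,Y;F) \cong \bigoplus_{j \in \ZZ} H^{*+2j}_G(X,Y;F).
$$
Conversely, let $X$ be proper and suppose that
$$
\ch^G_*: KK^G_*(C_0(X),C_0(Y)) \otimes \CC \rightarrow \HH^*_G(X,Y)
$$
is bijective for every $Y$. Then $C_0(X)$ is rationally finite.
\item[b)] If $X$ is proper, then for every $Y$ the character induces an isomorphism
$$
KK^G_*(C_0(X),C_0(Y);F) \cong \HH^*_G(X,Y;F).
$$
\item[c)] For all $X$ and $Y$ the character factors through an isomorphism
$$
RKK^G_*(\EG;C_0(X),C_0(Y);F) \cong \HH^*_G(X,Y;F).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{commutative} identifies $\HH^*_G(C_0(X),C_0(Y);F)$ with $\HH^*_G(X,Y;F)$, compatibly with composition and with proper maps. This gives the character. Part b) follows from theorem \ref{algebras} and lemma \ref{generation}. For c) we apply theorem \ref{algebras} to $\Dir \otimes C_0(X)$, which is allowed by lemma \ref{dirac}. We then use (\ref{eqrkk}) and the fact that $\Ch$ inverts weak equivalences.

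The first isomorphism in a) is contained in theorem \ref{algebras}, which also shows that $\Per M_X$ is compact. By adjunction, $\Hom_\bD(M_X,-)$ is a natural retract of $\Hom_{\Dper}(\Per M_X,\Per(-))$. So $M_X$ is compact, and the second isomorphism follows.

For the converse put $A = C_0(X)$ and $F = \CC$. By b) and the hypothesis, the map (\ref{eqcoeff}) is bijective for every commutative $B$. For each countable $J \subset I$ the map
$$
\bigoplus_J KK^G_*(A,B) \otimes \QQ \rightarrow KK^G_*(A,B \otimes \UHF \otimes c_0(J))
$$
is a retract of (\ref{eqcoeff}), so it is bijective as well. We use this for an infinite set $J$, and also for a one-point set with $B$ replaced by $B \otimes c_0(\mathbb{N})$. It follows that
$$
\bigoplus_{\mathbb{N}} KK^G_*(A,B) \otimes \QQ \rightarrow KK^G_*(A,B \otimes c_0(\mathbb{N})) \otimes \QQ
$$
is bijective for all commutative $B$. Take $B = \bigoplus B_n$, and embed $B_n$ in the $n$-th copy of $B$. Then the canonical map
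$$
\bigoplus_n KK_*^G(A,B_n) \otimes \QQ \rightarrow KK^G_*(A,B) \otimes \QQ
$$
is a retract of the preceding one. Hence $A$ is small, and lemma \ref{small} finishes the proof.
\end{proof}

The same arguments give the isomorphisms in b) and c), and the first one in a), with any $G$-$C^*$-algebra in place of $C_0(Y)$. If $G$ has the Haagerup property, the Dirac morphism is invertible \cite{HK}, \cite{MN}. In that case b) holds for all $X$.

Let us show by examples that the hypotheses are needed. In a), finiteness of rational cohomology would not be enough. Let $G$ be trivial, and let $X$ be the disjoint union over all primes $p$ of a Moore space for $\ZZ/p$ with its base point removed. Then $M_X = 0$, while $KK_*(C_0(X),\CC) \cong \prod_p \ZZ/p$ is not a torsion group.

Properness cannot be dropped from b). For $G = SL_3(\QQ_p)$, the element $\gamma \in KK^G(\CC,\CC)$ of \cite{KS} is an idempotent weak equivalence, so $\ch^G_0(1-\gamma) = 0$. But $1-\gamma$ acts as the identity on the class of the Kazhdan projection in $K_0(C^*(G))$. This class has infinite order, so $1 - \gamma$ is nonzero in $KK^G_0(\CC,\CC;F)$.

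Suppose that $G$ is profinite and $X$ is a point. Then the proofs of propositions \ref{commutative} and \ref{theta} describe $\ch^G_0$ as follows. One pulls an equivariant bundle back to $\hat{Y}$, takes the trace of $1 \in \Zh$ on its eigenbundles, and applies the classical Chern character. This is the construction of Baum and Schneider. For noncompact groups we do not claim that our character coincides with those of \cite{Raven} and \cite{Voigt} on the spaces where the latter are defined.

\section{The homological Chern character}\label{sechom}

In this section $F = \CC$, and we compute the left hand side of the Baum-Connes conjecture. Let $\Delta$ be the modular character of $G$, so that $\int f(gs)\,dg = \Delta(s)^{-1} \int f(g)\,dg$ for a left Haar measure. For a complex $N$ of smooth representations, let $H_n(G,N)$ be the cohomology in degree $-n$ of its derived coinvariants, formed in the category of smooth representations. Periodic complexes are regarded as $\ZZ$-graded here. The relation between $\EG$ and group homology used below goes back to \cite{Schneider} and \cite{BS}; for discrete groups see also \cite{DW}.

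\begin{theorem}\label{bc}
For every $G$-$C^*$-algebra $B$ there is a natural isomorphism
$$
K_n^{\mathrm{top}}(G;B) \otimes \CC \cong H_n(G,\Ch(B) \otimes \Delta).
$$
In particular, for every $G$-space $Y$ we have
$$
K_n^{\mathrm{top}}(G;C_0(Y)) \otimes \CC \cong \bigoplus_{j \in \ZZ} H_{n+2j}(G,R\Gamma_c(\hat{Y},\CC) \otimes \Delta).
$$
\end{theorem}

\begin{proof}
As a model $E$ for $\EG$ we take the order complex of the nonempty finite subsets of the disjoint union of all $G/H$, with $H$ compact open. Its simplices are invariantly ordered, their stabilizers $G_\sigma$ are compact open, and $E^t$ is contractible for all $t \in Z$. Put $M = \Ch(B)$. By theorem \ref{algebras} and proposition \ref{commutative},
$$
K_n^{\mathrm{top}}(G;B) \otimes \CC \cong \varinjlim_X \Hom_\bD(M_X,M[n]),
$$
where $X$ runs over the $G$-finite subcomplexes of $E$.

We first describe $M_X$. For a simplex $\sigma$ of $X$, let $D(\sigma)$ be its closed dual block in the barycentric subdivision. It is the intersection of the blocks of the vertices of $\sigma$, and the blocks of the vertices form a locally finite closed covering of $X$. So the constant sheaves on the sets $\hat{X} \cap (Z \times D(\sigma))$ form an equivariant \v{C}ech resolution of $\CC_{\hat{X}}$. An element $t \in Z$ fixes a point of $D(\sigma)$ if and only if $t \in G_\sigma$, and then its fixed set in $D(\sigma)$ is a cone. Hence $\hat{X} \cap (Z \times D(\sigma))$ maps properly onto $G_\sigma$ with contractible fibres. Its compactly supported cohomology is therefore $\D(G_\sigma,\CC)$, in degree zero. By the first assertion of lemma \ref{cochains}, this resolution computes $R\Gamma_c$. Thus $M_X$ is represented, naturally for inclusions of subcomplexes, by the complex
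$$
C^p(X) = \bigoplus_{\dim \sigma = p} \D(G_\sigma,\CC)
$$
with the simplicial coboundary. This complex is bounded, and each term is a finite sum of projective modules $P_{G_\sigma}$.

For $N \in \A$ put
$$
C_p(X,N) = \bigoplus_{\dim \sigma = p} \chi_{G_\sigma} N,
$$
with the simplicial boundary. The space $\Hom_\A(C^p(X),N)$ consists of the $G$-invariant elements in the product of the spaces $\chi_{G_\sigma}N$. The map $c \mapsto \int_G g \cdot c\, dg$ induces an isomorphism
$$
(C_p(X,N) \otimes \Delta)_G \cong \Hom_\A(C^p(X),N),
$$
since on each orbit of simplices it is a multiple of the averaging isomorphism from $G_\sigma$-coinvariants to $G_\sigma$-invariants. These isomorphisms commute with the boundaries and with inclusions of subcomplexes. Passing to the limit, we find that $K_n^{\mathrm{top}}(G;B) \otimes \CC$ is the cohomology in degree $n$ of $(T \otimes \Delta)_G$. Here $T$ is the total complex of $C_\bullet(E,M)$, formed with direct sums.

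For $N \in \A$, the stalk of $C_\bullet(E,N) \rightarrow N \rightarrow 0$ at $t \in Z$ is the augmented chain complex of $E^t$ with coefficients in $N_t$. It is exact, so $T \rightarrow M$ is a quasi-isomorphism. The simplicial degree gives an exhaustive, termwise split filtration of $T \otimes \Delta$. Its layers are sums of complexes compactly induced from compact open subgroups. Smooth representations of compact groups are semisimple, so these layers are homotopically projective, and hence so is $T \otimes \Delta$. Therefore $(T \otimes \Delta)_G$ computes the derived coinvariants of $M \otimes \Delta$. Its cohomology is periodic, so degrees $n$ and $-n$ agree, and the first formula follows.

The second formula follows from proposition \ref{commutative}, since derived coinvariants commute with direct sums.
\end{proof}

If $Y$ is totally disconnected, then $R\Gamma_c(\hat{Y},\CC) = \D(\hat{Y},\CC)$. If in addition $G$ satisfies the Baum-Connes conjecture with coefficients in $C_0(Y)$, we obtain
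$$
K_n(C_0(Y) \rtimes_r G) \otimes \CC \cong \bigoplus_{j \in \ZZ} H_{n+2j}(G,\D(\hat{Y},\CC) \otimes \Delta).
$$
For discrete groups this formula is proved in \cite{DW} by means of Raven's character.

\begin{thebibliography}{99}

\bibitem{AMN} G. Arnone, D. Mukherjee, T. Nikolaus, \emph{Bredon sheaf cohomology}, arXiv:2604.08066.

\bibitem{BC} P. Baum, A. Connes, \emph{Chern character for discrete groups}, in: A f\^ete of topology, Academic Press, 1988, 163--232.

\bibitem{BCH} P. Baum, A. Connes, N. Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. 167 (1994), 240--291.

\bibitem{BS} P. Baum, P. Schneider, \emph{Equivariant-bivariant Chern character for profinite groups}, $K$-Theory 25 (2002), 313--353.

\bibitem{Bredon} G. Bredon, \emph{Sheaf theory}, second edition, Springer, 1997.

\bibitem{DW} R. Deeley, R. Willett, \emph{The rational HK-conjecture: transformation groupoids and a revised version}, arXiv:2402.06837.

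\bibitem{DA} I. Dell'Ambrogio, \emph{Equivariant Kasparov theory of finite groups via Mackey functors}, J. Noncommut. Geom. 8 (2014), 837--871.

\bibitem{HK} N. Higson, G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.

\bibitem{KS} G. Kasparov, G. Skandalis, \emph{Groups acting on buildings, operator $K$-theory, and Novikov's conjecture}, $K$-Theory 4 (1991), 303--337.

\bibitem{LN} M. Land, T. Nikolaus, \emph{On the relation between $K$- and $L$-theory of $C^*$-algebras}, Math. Ann. 371 (2018), 517--563.

\bibitem{Lueck} W. L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory}, J. Reine Angew. Math. 543 (2002), 193--234.

\bibitem{Lurie} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{Meyer} R. Meyer, \emph{Equivariant Kasparov theory and generalized homomorphisms}, $K$-Theory 21 (2000), 201--228.

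\bibitem{MN} R. Meyer, R. Nest, \emph{The Baum-Connes conjecture via localisation of categories}, Topology 45 (2006), 209--259.

\bibitem{PY} V. Proietti, M. Yamashita, \emph{Chern character for torsion-free ample groupoids}, arXiv:2509.07663.

\bibitem{Raven} J. Raven, \emph{An equivariant bivariant Chern character}, PhD thesis, Pennsylvania State University, 2004.

\bibitem{Schneider} P. Schneider, \emph{Equivariant homology for totally disconnected groups}, J. Algebra 203 (1998), 50--68.

\bibitem{Segal} G. Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES 34 (1968), 129--151.

\bibitem{Shipley} B. Shipley, \emph{$H\ZZ$-algebra spectra are differential graded algebras}, Amer. J. Math. 129 (2007), 351--379.

\bibitem{Thomsen} K. Thomsen, \emph{The universal property of equivariant $KK$-theory}, J. Reine Angew. Math. 504 (1998), 55--71.

\bibitem{Voigtbs} C. Voigt, \emph{A new description of equivariant cohomology for totally disconnected groups}, J. $K$-Theory 1 (2008), 431--472.

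\bibitem{Voigt} C. Voigt, \emph{Chern character for totally disconnected groups}, Math. Ann. 343 (2009), 507--540; arXiv:math/0608626.

\end{thebibliography}

\end{document}
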